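\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vol}{\operatorname{vol}}

\title[Unique ergodicity with flips]{Unique ergodicity of interval exchange transformations with flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the minimal interval exchange transformations with flips which are not uniquely ergodic form a set of Hausdorff codimension at least one. This is twice the codimension that occurs without flips. More precisely, outside a set of codimension at least one, an interval exchange has at most one non-orientable minimal component, and that component is uniquely ergodic. For permutations of type W, the minimal maps outside such a set are also weakly mixing. Finally, for $n\ge5$, the minimal non-uniquely ergodic exchanges of $n$ intervals with flips have dimension between $n-5/2$ and $n-2$.
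\end{abstract}

\maketitle

\section{Introduction}

An interval exchange transformation (IET) cuts an interval into finitely many pieces and rearranges them isometrically. It has \emph{flips} when some pieces are turned over. Such maps arise as return maps of measured foliations on non-orientable surfaces \cite{DN}, and they behave very differently from oriented IETs.

Nogueira \cite{N} proved that almost every IET with flips has a periodic point. Nogueira, Pires and Troubetzkoy \cite{NPT} then showed that almost every IET splits into stable periodic components and robust minimal components. The minimal components they obtain are orientable: they are towers over IETs without flips. Non-orientable recurrence is confined to a null set of parameters, about which these theorems are silent. Yet minimal IETs with flips exist \cite{N,GLMPZ}, and they need not be uniquely ergodic \cite{ST,LS1}. We ask how exceptional the failure of unique ergodicity is.

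Without flips, this is the subject of Keane's conjecture, proved by Masur \cite{M1} and Veech \cite{V1}. Masur \cite{M2} later bounded the codimension of the exceptional set below by $1/2$, and Chaika and Masur \cite{CM} showed that this is sharp. In Theorems A and B we prove that with flips the codimension is at least $1$. In terms of dimension, non-unique ergodicity is thus no more frequent than a rational relation between the lengths. Theorem C gives examples in the opposite direction.

The codimension is a sum of two halves. One comes from the fact that, on a non-orientable surface, the Teichm\"uller flow expands one more coordinate than it contracts. The other comes from the time that a non-uniquely ergodic surface must spend near infinity. To add them, we run the flow backwards and treat the heights of the suspension, rather than the lengths, as the random parameters.

\section{Statement of the results}

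Let $\Lambda_n$ be the cone of positive vectors in $\R^n$. A vector $\lambda\in\Lambda_n$ divides $(0,c)$, where $c=\sum\lambda_i$, into $n$ open intervals. Given a signed permutation $\p=(p_1,\dots,p_n)$, the IET $T=T_{(\lambda,\p)}$ moves the $i$-th interval to position $|p_i|$ and reverses it when $p_i<0$. We write $x_1,\dots,x_{n-1}$ for the singular points of $T$ and $y_1,\dots,y_{n-1}$ for those of $T^{-1}$.

Up to finitely many points, $(0,c)$ is a disjoint union of finitely many invariant components. Each is a finite union of intervals and is either periodic or minimal \cite[\S3]{NPT}. The map $T$ is \emph{minimal} if it has a single component and that component is minimal. A minimal component $O$ is \emph{orientable} if some step function $\chi:O\to\{\pm1\}$ satisfies $\chi\circ T=T'\chi$ off a finite set. The \emph{double} of $T$ is the map
\[
\widehat T(x,\chi)=(Tx,\,T'(x)\chi),\qquad \chi=\pm1 .
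\]
If $\widehat T$ is uniquely ergodic on $O\times\{\pm1\}$, then $T$ is uniquely ergodic on $O$.

A \emph{connection} is a relation $T^ky_j=x_i$ with $k\ge0$. When there is none, we put
\[
\epsilon_N=\min\{|T^ky_j-x_i| : 0\le k\le N,\ 1\le i,j\le n-1\},
\]
and we say that $T$ satisfies \emph{Boshernitzan's condition} if $\limsup N\epsilon_N>0$ (compare \cite{B}).

Consider the graph whose vertices are the $2n$ ends of the exchanged intervals (\emph{upper} ends) and the $2n$ ends of their images (\emph{lower} ends). Join each upper end to its image, the two upper ends at each $x_i$, and the two lower ends at each $y_j$. We say that $\p$ is of \emph{type W} if the path which starts from the upper end at $0$ finishes at the lower end at $0$. This extends the notion used in \cite{BN} for oriented IETs.

The \emph{codimension} of a set $E\subset\R^d$ is $d$ minus its packing dimension. The Hausdorff codimension of $E$ is at least as large.

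Our main results are the following.

\begin{theoremA}
For every signed permutation $\p$ there is a subset of $\Lambda_n$ of codimension at least $1$ outside which $T_{(\lambda,\p)}$ has at most one non-orientable minimal component, and both $T_{(\lambda,\p)}$ and its double are uniquely ergodic over that component.
\end{theoremA}

\begin{theoremB}
Let $\p$ have flips. Outside a subset of $\Lambda_n$ of codimension at least $1$, every minimal $T_{(\lambda,\p)}$ has no connection, satisfies Boshernitzan's condition and is uniquely ergodic. If $\p$ is of type W, it is also weakly mixing.
\end{theoremB}

Normalize $c=1$, so that the parameter space has dimension $n-1$. Let $\mathrm{MF}_n$ be the set of minimal $n$-IETs with flips, and $\mathrm{NUE}_n$ the subset of those which are not uniquely ergodic. The closest earlier work is that of Skripchenko and Troubetzkoy \cite{ST}, who proved that
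\[
n-2\le\dim_H\mathrm{MF}_n<n-1 .
\]
They also gave the lower bounds $\lfloor (n-1)/2\rfloor-1$ for $\dim_H\mathrm{NUE}_n$ and $5/2$ for $\dim_H\mathrm{NUE}_5$. Their only upper bound for $\mathrm{NUE}_n$ is the one inherited from $\mathrm{MF}_n$. The case $n=4$ is treated in \cite{LS2}. Theorem B gives
\[
\dim_H\mathrm{NUE}_n\le n-2 .
\]

Several of our tools have antecedents. The rectangle decompositions are a variant of Veech's zippered rectangles \cite{V1}, and Lemma \ref{smallball} is in the spirit of Kerckhoff's distortion estimate \cite{Kf}. Lemma \ref{finite} adapts an argument of Masur and Smillie \cite{MS}. Bounding dimension through the time spent near infinity goes back to \cite{M2}; see also \cite{AAEKMU}. Those two papers use the action of $SL_2(\R)$, which does not preserve our surfaces. The weak mixing argument is that of Veech \cite{V2} and of Boshernitzan and Nogueira \cite{BN}.

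The last theorem is an existence result. It follows quickly from \cite{CM} by a tower construction of the kind used in \cite{N,ST}.

\begin{theoremC}
Let $n\ge5$ and $\p=(-n,n-2,\dots,2,1,-(n-1))$. The minimal maps $T_{(\lambda,\p)}$ with a connection form a set of Hausdorff codimension exactly $1$. The minimal maps which are not uniquely ergodic form a set of Hausdorff codimension at most $3/2$. Hence
\[
n-\tfrac52\le\dim_H\mathrm{NUE}_n\le n-2 .
\]
\end{theoremC}

So the codimension in Theorem B is optimal for its conclusions taken together. We do not determine the exact dimension of $\mathrm{NUE}_n$. Nor do we prove that $\dim_H\mathrm{MF}_n>n-2$, which is what one needs in order to deduce that $\mathrm{NUE}_n$ has strictly smaller dimension than $\mathrm{MF}_n$.

\section{Circle exchanges and their suspensions}

\subsection{Circle exchanges}
A \emph{circle exchange} $R$ is defined on a circle with $m\ge1$ \emph{cut points} removed, and maps the $m$ arcs isometrically onto disjoint arcs. Its \emph{type} records the cyclic order of the arcs, the cyclic order of their images, and the flips. Within a type, $R$ is determined up to rotation by a \emph{parameter} $\xi\in\R^{m+1}$. This consists of the lengths of the arcs and the signed distance from a chosen cut point to a chosen end of an image arc.

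\begin{lemma}\label{induce}
Let $O$ be a minimal component of $T=T_{(\lambda,\p)}$. Every interval $K\subset O$ contains a closed interval $J$ whose first return map becomes a circle exchange $R$, without periodic points, when the ends of $J$ are identified. The cut points of $R$ are the points of $J$ whose orbit meets a singular point before returning. Moreover:
\begin{itemize}
\item[(a)] The parameter of $R$ is $A\lambda$, where $A$ is an integer matrix which is surjective over $\R$. The same holds for the pair of parameters attached to two distinct minimal components.
\item[(b)] If $O$ is non-orientable, then $R$ has a flip.
\item[(c)] If $T$ is minimal and $R$ has $m$ cut points, then $\lambda$ lies in a rational subspace of dimension at most $m+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be the first return map to $K$. Take a point $u_0\in K$ whose full orbit is defined and avoids the ends of $K$, and put $u_j=F^ju_0$. If $F'(u_j)=1$ for some $j$, let $J$ be bounded by $u_j$ and $u_{j+1}$. Otherwise $F'(u_j)=-1$ for all $j$. The sequence $u_j$ is recurrent, hence not monotone, so some $u_{j+1}$ is not between $u_j$ and $u_{j+2}$. We then let $J$ be bounded by $u_j$ and $u_{j+2}$.

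In both cases the ends of $J$ are points $u$ and $v=T^ku$, where $(T^k)'(u)=1$ and the orbit does not meet $J$ in between. Say $u<v$, the other case being symmetric. A point just to the right of $u$ is sent by $T^k$ just outside $J$, and then follows the orbit of $v$. A point just to the left of $u$ enters $J$ just to the left of $v$. So after $u$ and $v$ are identified, the return map is continuous at this point and at its preimage. Its cut points are therefore as stated. There is at least one, since otherwise $J$ would consist of periodic points.

(a) The cut points, the ends of the image arcs and the circumference $v-u$ are integer combinations of the $\lambda_i$, with coefficients given by finitely many itineraries. This defines $A$.

Divide $J$ at the cut points and at the preimage of $u$. We obtain $m+2$ intervals, with length vector $\mu$. Their images before the time of return, which we call floors, partition $O$. Given $\mu'$ close to $\mu$, assign to each floor the new length of its base. Keep the order of the floors, and keep the lengths of the pieces outside $O$. Send each floor onto the next one, and send the top floors into $J$ in the same order and with the same orientations as before.

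Adjacent pieces with adjacent images retain this property. Hence we obtain an IET $T_{(\lambda',\p)}$ in which the ends of the floors have the same itineraries, and its circle exchange has parameter $A\lambda'$. Every circle exchange close to $R$ arises in this way, as one sees by cutting it open near $u$. So $A$ is surjective. Two components can be modified independently, which proves the second statement.

(b) If $R$ has no flip, put $\chi=1$ on $J$ and extend $\chi$ to the floors by the rule $\chi\circ T=T'\chi$. This orients $O$.

(c) If $T$ is minimal, then $\lambda$ is an integer linear function of $\mu\in\R^{m+2}$. Moving $u$ and $v$ together changes $\mu$ but not $\lambda$, so this function has rank at most $m+1$.
\end{proof}

\subsection{Surfaces}
By a \emph{surface} we mean a compact connected translation surface $Y$ with the following data:
\begin{itemize}
\item a finite non-empty set $\Sigma$ of marked points, containing the cone points;
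\item an involution $\sigma$ without fixed points, which preserves $\Sigma$ and has derivative $(x,y)\mapsto(-x,y)$;
\item a distinguished upward separatrix, whose only role is to exclude automorphisms.
\end{itemize}
Saddle connections and cylinders have no marked points in their interior. The \emph{width} and \emph{height} of a saddle connection are its horizontal and vertical extents. The \emph{thickness} of a maximal cylinder is the distance across it.

Fix the genus and the number of marked points, and let $\cN$ be the set of isomorphism classes of such surfaces. The involution permutes the Delaunay cells of $Y$ freely, so $Y$ has a $\sigma$-invariant Delaunay triangulation. Deforming the edge vectors equivariantly gives local coordinates
\[
(\xi,\tau)=([dx],[dy])\in H_-\times H_+ ,
\]
where $H_\pm$ are the eigenspaces of $\sigma$ on $H^1(Y,\Sigma;\R)$. Changes of coordinates preserve the integer lattices of $H_\pm$. Thus $d\xi\,d\tau$ defines a measure $\vol$ on $\cN$. The flow $g_t=\operatorname{diag}(e^t,e^{-t})$ acts on $\cN$ and preserves area.

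\begin{lemma}\label{expand}
We have $\dim H_-=\dim H_++1$. Consequently $\vol(g_tE)=e^t\vol(E)$ for every measurable $E\subset\cN$.
\end{lemma}

\begin{proof}
Since $\sigma$ permutes the simplices of the triangulation freely, its Lefschetz number on $H^*(Y,\Sigma;\R)$ is zero. The group $H^0$ vanishes, and $\sigma$ acts by $-1$ on $H^2$. So its trace on $H^1$ is $-1$. In coordinates, $g_t$ is the map $(\xi,\tau)\mapsto(e^t\xi,e^{-t}\tau)$.
\end{proof}

Let $R_\xi$ be a circle exchange with a flip. Take the product of the circle with an interval, and glue the top to the bottom by $R_\xi$. The result is a closed non-orientable flat surface. Its orientation cover, with the ends of the arcs marked, is a surface $Y(\xi)$, called the \emph{suspension}. Its vertical flow is a suspension of the double of $R_\xi$.

The group $H_1(Y(\xi),\Sigma)$ is generated by the lifts of the $m$ arcs and of one segment crossing the cylinder. So the parameter of $R_\xi$ is a rational linear coordinate on $H_-$, and we identify the two.

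We call $\xi$ \emph{divergent} if the length of the shortest saddle connection of $g_tY(\xi)$ tends to $0$ as $t\to+\infty$. This does not depend on the height chosen for the cylinder. We will use Masur's criterion in the following form.

\begin{theorem}[Masur \cite{M2}]\label{masur}
If the vertical flow of $Y(\xi)$ is not uniquely ergodic, then $\xi$ is divergent.
\end{theorem}

Masur's statement concerns minimal flows. A non-minimal vertical flow has a vertical saddle connection, so in that case the conclusion is immediate.

\section{The volume of degenerate surfaces}

Let $\cA\subset\cN$ be the set of surfaces of area at most $1$ which have no vertical cylinder of thickness at least $2$. The goal of this section is Proposition \ref{main}. Unless otherwise indicated, constants depend only on $\cN$.

\subsection{Finite volume}

\begin{lemma}\label{finite}
$\vol(\cA)<\infty$.
\end{lemma}

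\begin{proof}
We use the following fact from \cite[\S5]{MS}. On a translation surface of area at most $1$, a Delaunay edge longer than $\sqrt{8/\pi}$ crosses a cylinder whose thickness $h$ exceeds its circumference $w$, and the length of the edge is at most $\sqrt{h^2+w^2}$.

Let $Y\in\cA$. Call a cylinder \emph{long} if $h\ge2$, in which case $w\le1/h\le1/2$. A cylinder of circumference less than $2$ cannot cross a long one. Together with the fact just quoted, this shows the following.
\begin{itemize}
\item Long cylinders have disjoint interiors.
\item An edge which enters no long cylinder has length less than $3$.
\item An edge which enters a long cylinder crosses it exactly once and enters no other. Its component along the core is at most $w$, and its normal component lies between $h$ and $h+w$.
\end{itemize}

A $\sigma$-invariant cylinder has a horizontal or a vertical core. In the first case $\sigma$ would have a fixed point, and in the second the cylinder is not long because $Y\in\cA$. So $\sigma$ exchanges the long cylinders in pairs.

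There are finitely many combinatorial possibilities for an invariant triangulation together with the sets of edges crossing each long cylinder. Fix one. For each long cylinder $C$, choose an oriented edge $e_C$ crossing it, with $e_{\sigma C}=\sigma e_C$. Let $\beta_C\in H^1(Y,\Sigma;\Z)$ be the intersection number with the core of $C$, signed so that $\beta_C(e_C)=1$. Write the $\R^2$-valued period class $\omega=(\xi,\tau)$ as
\[
\omega=\omega_0+\sum_C\omega(e_C)\,\beta_C .
\]
This is a linear change of coordinates. The new coordinates are $\omega_0$ and one vector $\omega(e_C)\in\R^2$ for each pair of long cylinders.

By the list above, $\omega_0$ is bounded on all edges. Since the cores are disjoint, $\omega_0$ determines the holonomy of each core. Once that holonomy is known, $\omega(e_C)$ is confined to a rectangle with sides $2w$ and $2(1/w+w)$, whose area is at most $5$. The lemma follows from Fubini's theorem.
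\end{proof}

\subsection{Plaques}
Let $Y\in\cA$ and $\ell\ge1$. The \emph{$\ell$-slits} of $Y$ are the horizontal segments of length $\ell$ issuing from marked points; a slit stops earlier if it reaches a marked point. Those issuing towards the left are the \emph{left} slits.

Every vertical half-leaf meets a slit. Indeed, a half-leaf which is not closed ends at a marked point or accumulates on one. A closed leaf lies in a vertical cylinder of thickness less than $2$, which has marked points on both sides.

From every marked point and every end of a slit, draw all vertical segments up to their first meeting with a slit. These segments and the slits divide $Y$ into a bounded number of rectangles, each of width at most $2\ell$. The \emph{$\ell$-pattern} of $Y$ consists of this cell decomposition, with $\sigma$ and the distinguished separatrix, together with the lengths of the \emph{horizontal} edges. An \emph{$\ell$-plaque} is the set of all surfaces in $\cA$ with a given $\ell$-pattern.

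Let $y=(y_e)$ list the lengths of the vertical edges. It is positive and $\sigma$-invariant, and it gives equal lengths to the two vertical sides of each rectangle. Conversely, any such vector produces by gluing a surface with the same pattern and with vertical cylinders of the same thicknesses. A plaque is therefore a convex polytope, cut out of a cone by the linear inequality $\operatorname{area}(y)\le1$. The cone belongs to a finite list which does not depend on $\ell$.

Plaques have two further properties.

\smallskip
(P1) \emph{If $\ell\le\ell'$, each $\ell'$-plaque lies in an $\ell$-plaque.} Two surfaces with the same $\ell'$-pattern are related by a homeomorphism which preserves the form $dx$ and the $\ell'$-slits. It preserves the $\ell$-slits as well.

\smallskip
(P2) \emph{The conditional measure of $\vol$ on almost every $\ell$-plaque is the normalized Lebesgue measure of the polytope.} On a plaque, $\xi$ is constant and $\tau$ is a linear function of $y$. For almost every $Y$, the class of every horizontal saddle connection is annihilated by all of $H_+$. For such $Y$, a small change of $\tau$ with $\xi$ fixed moves the slits along the vertical leaves without creating or destroying contacts, so it leaves the pattern unchanged. Moreover each $y_e$ is a period of $\tau$. Thus the plaque of $Y$ has non-empty interior in the leaf $\{\xi=\text{const}\}$, and $y$ and $\tau$ are equivalent linear coordinates on it. Since $\vol=d\xi\,d\tau$, the claim follows.

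\subsection{Uncut segments}
For $1\le a\le b/2$, let $U(a,b)$ be the set of $Y\in\cA$ such that:
\begin{itemize}
\item $Y$ has no horizontal saddle connection of length at most $b$;
\item some open vertical segment of $Y$ has both ends on left $a$-slits and is disjoint from the left $b$-slits.
\end{itemize}
Both conditions can be read from the $b$-pattern. So $U(a,b)$ is a union of $b$-plaques.

\begin{lemma}\label{smallball}
There is a constant $C_0$ such that, for every measurable union $E$ of $a$-plaques,
\[
\vol\big(E\cap U(a,b)\big)\le C_0\,\frac ab\,\vol(E).
\]
\end{lemma}

\begin{proof}
Let $Y\in U(a,b)$, and let $r$ be a segment as in the definition. Push $r$ to the right through the distance $b-a$. It meets no marked point, because it is disjoint from the left $b$-slits.

Suppose that its translate by some $v\in(0,b-a)$ meets $r$. If the translate equals $r$, then $Y$ has closed horizontal leaves of length at most $v$, hence a horizontal saddle connection of length at most $v$. Otherwise the translate contains an end of $r$, and then $r$ meets a left $(a+v)$-slit. Both cases are excluded.

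So $r$ sweeps out an embedded rectangle, and $|r|\le1/(b-a)\le2/b$. Since $|r|$ is a sum of lengths of vertical edges of the $a$-pattern, some such edge has $y_e\le2/b$.

Now let $P$ be an $a$-plaque, of dimension $D$. Its cone comes from a finite list, and its rectangles have width at most $2a$. Hence $M_e=\sup_P y_e\ge c_0/a$ for a constant $c_0>0$. For $0<\eta<1$, consider the homothety of ratio $1-\eta$ centred at a point of $\overline P$ where $y_e=M_e$. It maps $P$ into $\overline P\cap\{y_e\ge\eta M_e\}$. So the set $\{y_e<\eta M_e\}$ occupies a proportion at most $1-(1-\eta)^D\le D\eta$ of $P$.

The proportion of $P$ on which some $y_e\le2/b$ is therefore $O(a/b)$. We conclude by (P2).
\end{proof}

The next lemma says that a short saddle connection produces an uncut segment after a bounded delay. Let $\nu$ be the number of left separatrices, which is the same for all surfaces in $\cN$.

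\begin{lemma}\label{uncut}
Let $K_0\ge2$ and $K_{j+1}\ge2K_j$ for $0\le j\le\nu$. Let $\alpha>0$, $0<\delta<\alpha/K_{\nu+1}$ and $\ell\ge1$. Suppose that $Y\in\cA$ has
\begin{itemize}
\item area at least $\alpha$;
\item no horizontal saddle connection of length at most $3K_{\nu+1}\ell$;
\item a saddle connection $\gamma$ of width at most $\ell$ and height at most $\delta/\ell$.
\end{itemize}
Then $Y\in U(K_j\ell,K_{j+1}\ell)$ for some $j\in\{0,\dots,\nu\}$.
\end{lemma}

\begin{proof}
We only have to find a segment, so we may apply $g_t$ and assume that $\ell=1$. Put $b=K_{\nu+1}$.

\emph{Step 1: there is an open vertical segment $r$, of length at most $\delta$, which has its ends on left $2$-slits and is disjoint from them.} The connection $\gamma$ is not horizontal. Let $P$ be its left end, or either end if $\gamma$ is vertical. Consider the left slit at $P$ which makes an angle less than $\pi$ with $\gamma$. Choose a point on it, at distance less than $1$ from $P$, whose vertical leaf contains no marked point. Move vertically from this point, on the side of $\gamma$, until a left $2$-slit is met. Let $r$ be the segment so described.

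If $r$ were longer than the height of $\gamma$, then pushing it to the right by $2$ would sweep out an immersed rectangle containing the other end of $\gamma$. That is impossible, because $r$ is disjoint from the left $2$-slits. So $|r|\le\delta$.

\emph{Step 2: some point $z\in r$, lying on no horizontal separatrix, does not return to $\overline r$ within time $b$ under the flow to the right.} Suppose not. Then the return map to $r$ is an interval exchange with return times at most $b$. The closed rectangles under its towers form an invariant set $Z$, which contains $r$ in its interior. The area of $Z$ is at most $\delta b<\alpha$, so its boundary contains a horizontal leaf.

That leaf is made of sides of the rectangles and avoids $r$. Hence each of its subsegments of length $b$ contains one of the two ends of $r$. The leaf is thus closed of length at most $2b$, or it is a saddle connection of length at most $3b$. Both contradict the hypothesis.

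\emph{Step 3.} For $2\le u\le b$, remove the left $u$-slits from $r$, and let $r(u)$ be the component containing $z$. We claim that $r(u)$ changes at most $\nu$ times.

Suppose that it changes at $u$. Then some left separatrix reaches, after length exactly $u$, a point $z'$ which belongs to $r(u')$ for all $u'<u$. It suffices to show that this separatrix has not met $r$ before. Otherwise it met $r$ after a length $u-v$, where $2<u-v<u$. Push the segment $[z,z']$ to the right by $v$. It meets no marked point on the way. The point $z'$ lands in $r$, and $z$ lands outside $\overline r$. So some point between them lands on an end of $r$. That point lies on a left slit of length $v+2<u$, contrary to the choice of $z'$. This proves the claim.

Among the $\nu+1$ intervals $(K_j,K_{j+1}]$, one contains no change. For that $j$ we have $r(K_j)=r(K_{j+1})$, and this segment shows that $Y\in U(K_j,K_{j+1})$.
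\end{proof}

For $L\ge1$, let $\mathcal Z(L,\delta)$ be the set of $Y\in\cA$ such that:
\begin{itemize}
\item $Y$ has area at least $1/4$ and no horizontal saddle connection of length at most $L$;
\item for every $\ell\in[1,L]$, some saddle connection of $Y$ has width at most $\ell$ and height at most $\delta/\ell$.
\end{itemize}

\begin{proposition}\label{main}
For every $\varepsilon\in(0,1)$ there are $\delta\in(0,1)$ and $C>0$ such that, for all $L\ge1$,
\[
\vol\mathcal Z(L,\delta)\le CL^{-1+\varepsilon}.
\]
\end{proposition}

\begin{proof}
Choose an integer $k\ge2/\varepsilon$ and a number $K\ge\max\{2,\,2(\nu+1)C_0\}$. Put $K_j=K^{k^j}$, and choose $\delta<1/(4K_{\nu+1})$. Since $K_{j+1}^{2/k}=K_j^2$, we have
\begin{equation}\label{ratio}
\frac{K_j}{K_{j+1}}\le K^{-1}K_{j+1}^{-1+\varepsilon}.
\end{equation}

Let $Y\in\mathcal Z(L,\delta)$ and put $\ell_0=1$. As long as $3K_{\nu+1}\ell_i\le L$, Lemma \ref{uncut} provides an index $j_i$ such that
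\[
Y\in U(K_{j_i}\ell_i,\ \ell_{i+1}),\qquad\text{where }\ \ell_{i+1}=K_{j_i+1}\ell_i .
\]
The process stops at some $\ell_q>L/(3K_{\nu+1})$.

Fix the sequence $j_0,\dots,j_{q-1}$. By (P1), the intersection of the first $i$ of these sets is a union of $\ell_i$-plaques, hence of $K_{j_i}\ell_i$-plaques. We may therefore apply Lemma \ref{smallball} $q$ times. By \eqref{ratio}, the intersection of all $q$ sets has volume at most
\[
\vol(\cA)\,(C_0/K)^q\,\ell_q^{-1+\varepsilon}\le \vol(\cA)\,(C_0/K)^q\Big(\frac{L}{3K_{\nu+1}}\Big)^{-1+\varepsilon}.
\]
There are at most $(\nu+1)^q$ sequences of length $q$, and $(\nu+1)C_0/K\le1/2$. Summing over $q$ and using Lemma \ref{finite} finishes the proof.
\end{proof}

\section{Unique ergodicity of invariant components}

Recall that if the $r$-neighbourhood of a bounded set in $\R^d$ has measure $O(r^\beta)$, then the set has upper box dimension at most $d-\beta$. A countable union of such sets has codimension at least $\beta$.

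\begin{proposition}\label{codim}
Fix a type of circle exchange with a flip. Let $\mathcal M$ be the set of parameters $\xi$ for which $R_\xi$ has no periodic point, and let $\mathcal D\subset\mathcal M$ be the subset of divergent parameters. Then $\mathcal M$ has codimension at least $1/2$, and $\mathcal D$ has codimension at least $1$.
\end{proposition}

\begin{proof}
It is enough to work near a fixed parameter $\xi_*$. Choose the height of the suspension so that $Y(\xi_*)$ has area $1/2$, and let $\tau_*$ be its vertical period class. Fix an invariant triangulation of $Y(\xi_*)$.

Let $V$ and $W$ be small balls centred at $\xi_*$ and $\tau_*$. The surfaces $Y(\xi,\tau)$ with $(\xi,\tau)\in V\times W$ are distinct and have area in $[1/4,1]$. All their saddle connections are longer than some $\rho>0$. Moreover $Y(\xi,\tau_*)=Y(\xi)$. Let $V'$ be a smaller ball centred at $\xi_*$.

Take $\xi_0\in V'$ and consider the map $Y(\xi_0)\to Y(\xi,\tau)$ which is affine on each triangle. Its derivative differs from the identity by $O(|\xi-\xi_0|)$ in the first row and by $O(|\tau-\tau_*|)$ in the second. Conjugation by $g_s$ multiplies the upper right entry by $e^{2s}$ and the lower left entry by $e^{-2s}$. Hence, if $W$ and $c_1>0$ are small enough, the induced map
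\begin{equation}\label{bilip}
g_sY(\xi_0)\longrightarrow g_sY(\xi,\tau)
\end{equation}
is $6/5$-bi-Lipschitz whenever
\[
0\le s\le t,\qquad \tau\in W,\qquad |\xi-\xi_0|\le r:=c_1e^{-2t}.
\]

Suppose that $\xi_0\in\mathcal M$ and that $\xi$ lies in no proper rational subspace. We claim that
\begin{equation}\label{inA}
g_tY(\xi,\tau)\in\cA .
\end{equation}
Otherwise this surface has a vertical cylinder of thickness at least $2$. Its central curve has length at most $1/2$ and lies at distance at least $1$ from $\Sigma$. The class $\xi$ vanishes on this curve. By the choice of $\xi$, so does every element of $H_-$, and in particular $\xi_0$.

The corresponding curve in $g_tY(\xi_0)$ has length at most $3/5$ and lies at distance at least $5/6$ from $\Sigma$. It lifts to an immersed flat disc, and it is not contractible in the complement of $\Sigma$. So it is homotopic to a closed geodesic. This geodesic is vertical, since $\xi_0$ vanishes on it. Then $R_{\xi_0}$ has a periodic point, a contradiction. This proves \eqref{inA}.

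Let $\mathcal M_r$ be the $r$-neighbourhood of $\mathcal M\cap V'$. By \eqref{inA} and Lemma \ref{expand},
\[
e^t\,\mathrm{Leb}(\mathcal M_r)\,\mathrm{Leb}(W)\le\vol(\cA).
\]
Thus $\mathrm{Leb}(\mathcal M_r)=O(r^{1/2})$, which proves the first statement.

For the second, fix $\varepsilon$ and let $\delta$ be given by Proposition \ref{main}. For an integer $s_0\ge0$, let $\mathcal D^{s_0}$ be the set of $\xi_0\in\mathcal M\cap V'$ such that $g_sY(\xi_0)$ has a saddle connection of length at most $\delta/2$ for every $s\ge s_0$. These sets cover $\mathcal D\cap V'$.

Let $\xi$ be within $r$ of $\mathcal D^{s_0}$ and in no proper rational subspace, and let $\tau\in W$. Put
\[
Y=g_tY(\xi,\tau),\qquad L=\min\{\rho,e^{-s_0}\}\,e^t,
\]
where $t$ is so large that $L\ge1$. Horizontal saddle connections of $Y$ are longer than $\rho e^t\ge L$. For $\ell\in[1,L]$, the time $s=t-\log\ell$ lies in $[s_0,t]$. By \eqref{bilip}, the surface $g_sY(\xi,\tau)$ has a saddle connection of length at most $\delta$. In $Y$, this connection has width at most $\ell$ and height at most $\delta/\ell$. Together with \eqref{inA}, this shows that $Y\in\mathcal Z(L,\delta)$.

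Let $\mathcal D^{s_0}_r$ be the $r$-neighbourhood of $\mathcal D^{s_0}$. Lemma \ref{expand} and Proposition \ref{main} now give
\[
e^t\,\mathrm{Leb}(\mathcal D^{s_0}_r)\,\mathrm{Leb}(W)\le CL^{-1+\varepsilon}.
\]
Hence $\mathrm{Leb}(\mathcal D^{s_0}_r)=O(e^{-(2-\varepsilon)t})=O(r^{1-\varepsilon/2})$. So $\mathcal D\cap V'$ has codimension at least $1-\varepsilon/2$, for every $\varepsilon$.
\end{proof}

\noindent{\it Proof of Theorem A.}
Let $\mathcal E\subset\Lambda_n$ be the set of $\lambda$ for which Lemma \ref{induce}, applied to some non-orientable minimal component, can produce a divergent parameter. By parts (a) and (b) of that lemma, $\mathcal E$ is covered by countably many sets $A^{-1}(\mathcal D)$ with $A$ surjective. By Proposition \ref{codim}, it has codimension at least $1$.

Let $\lambda\notin\mathcal E$, and let $O$ be a non-orientable minimal component. By Theorem \ref{masur}, the double of the corresponding circle exchange is uniquely ergodic. The restriction of $\widehat T$ to $O\times\{\pm1\}$ is a tower of bounded height over this double, so it is uniquely ergodic too.

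If there are two non-orientable minimal components, then $\lambda$ lies in one of countably many sets $A^{-1}(\mathcal M_1\times\mathcal M_2)$, with $A$ surjective and each $\mathcal M_i$ as in Proposition \ref{codim}. Packing dimension is subadditive under products, so these sets have codimension at least $1/2+1/2$.
\hfill$\square$

\medskip
\noindent{\it Proof of Theorem B.}
Let $T$ be minimal.

\emph{Connections.} Suppose that $T^ky_j=x_i$. Choose the interval $J$ of Lemma \ref{induce} disjoint from this finite orbit. Each singular point gives at most one cut point, and $x_i$ gives none, so $m\le n-2$. By Lemma \ref{induce}(c), $\lambda$ lies in a rational hyperplane. We discard these countably many hyperplanes and the set $\mathcal E$. From now on $T$ has no connection.

\emph{Unique ergodicity.} The map $T$ is non-orientable. Indeed, suppose that a step function $\chi$ orients it. The orbit of a jump of $\chi$ consists of jumps, so it is finite in both directions and is a connection. Thus $\chi$ is constant, which is impossible since $\p$ has flips. As $\lambda\notin\mathcal E$, the parameter $\xi$ given by Lemma \ref{induce} is not divergent, and $T$ is uniquely ergodic by the proof of Theorem A.

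\emph{Boshernitzan's condition.} Suppose that $N\epsilon_N\to0$. Choose $k\le N$ with $|T^ky_j-x_i|=\epsilon_N$. Since there is no connection, $k\to\infty$ as $N\to\infty$. The backward orbit of $x_i$ reaches $J$ in bounded time, at a cut point. So for large $N$, the orbit of $y_j$ visits $J$ at distance $\epsilon_N$ from that cut point. The first visit of this orbit to $J$ is not in the image of $R$, so it is an end of an image arc.

In $Y(\xi)$ we obtain a path between marked points, made of vertical segments of total length $O(N)$ and one horizontal segment of length $\epsilon_N$. Its holonomy is non-zero. Fix $\eta>0$ and take $N=\lfloor\eta e^t\rfloor$. In $g_tY(\xi)$ the path has length $O(\eta)+o(1)$, and the shortest saddle connection is no longer than that. Since $\eta$ is arbitrary, $\xi$ is divergent, a contradiction.

\emph{Weak mixing.} Let $\p$ be of type W, and let $f\circ T=\zeta f$ with $|f|=1$. Choose $\kappa>0$ and a sequence $N\to\infty$ along which $\epsilon_N\ge2\rho_N$, where $\rho_N=\kappa/N$.

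For $1\le k\le N$, the map $T^k$ is an isometry on the $2\rho_N$-neighbourhood of $y_j$, and the image does not contain $y_j$. Hence the first $N$ images of $B=(y_j-\rho_N,y_j+\rho_N)$ are disjoint intervals, of total length $2\kappa$. The function $f$ has the same mean oscillation on each of them. Approximating $f$ in $L^1$ by continuous functions shows that this mean oscillation tends to $0$. The same holds around each $x_i$, using $T^{-1}$.

For an upper or lower end $e$, let $a(e)$ be the mean of $f$ over the part of its interval within $\rho_N$ of $e$. Then $a(Te)=\zeta a(e)$. If $e$ and $e'$ lie at the same $x_i$ or the same $y_j$, then $a(e)-a(e')\to0$ and $|a(e)|\to1$.

Follow the path from the upper end at $0$ to the lower end at $0$. It applies $T$ once more than $T^{-1}$, and by minimality it passes through some $y_j$. Its two extremities have the same value $a$. We get $a=\zeta a+o(1)$ with $|a|\to1$. So $\zeta=1$, and $T$ is weakly mixing.
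\hfill$\square$

\section{Existence result}

We use the theorem of Chaika and Masur \cite{CM}: for $d\ge4$ and the symmetric permutation $(d,d-1,\dots,1)$, the minimal oriented $d$-IETs which are not uniquely ergodic form a set of Hausdorff codimension $1/2$.

\medskip
\noindent{\it Proof of Theorem C.}
Put $d=n-1$. Let $S$ be the oriented IET with the symmetric permutation and with length vector $\mu\in\Lambda_d$. Let
\[
\lambda=(\mu_1,\dots,\mu_d,\mu_1),\qquad T=T_{(\lambda,\p)}.
\]
The map $T$ flips its first interval onto its last one, and flips the last one onto the image of the first under $S$. On the other intervals it agrees with $S$. So $T$ is a tower over $S$. It is minimal, or uniquely ergodic, exactly when $S$ is. It also has the connection $y_{n-1}=x_{n-1}$.

The map $\mu\mapsto\lambda$ embeds $\Lambda_d$ linearly in a hyperplane. Almost every $S$ is minimal \cite{Ke}, so the minimal maps with a connection have Hausdorff codimension at most $1$. By Theorem B it is exactly $1$.

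By the theorem of Chaika and Masur, the minimal maps $T$ which are not uniquely ergodic have Hausdorff codimension at most $1+1/2$. All these sets are cones, so their codimension is unchanged by the normalization $c=1$. This gives the lower bound for $\dim_H\mathrm{NUE}_n$. The upper bound is Theorem B.
\hfill$\square$

\end{document}
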